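\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,parskip}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\HH}{{\cal H}}
\newcommand{\TT}{{\cal T}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Vertex-distinguishing edge-colorings and the Burris--Schelp conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a graph $G$, let $\chi'_s(G)$ be the least number of colors in a proper edge-coloring of $G$ in which no two vertices see the same set of colors. Counting the available sets gives a lower bound $\pi(G)$, and Burris and Schelp conjectured that $\chi'_s(G)\le\pi(G)+1$. We prove the asymptotic form $\chi'_s(G)=(1+o(1))\pi(G)$ with no restriction on the degrees of $G$. We also prove the exact conjecture for all sufficiently large graphs of bounded maximum degree and minimum degree at least three. In particular, it holds for all large regular graphs of any fixed degree.
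\end{abstract}

\section{Introduction}

In 1997, Burris and Schelp~\cite{BS} studied the following strengthening of proper edge-coloring, which also arose in~\cite{ATT,CHS}. The \emph{color set} of a vertex is the set of colors on the edges containing it, and a proper edge-coloring is \emph{vertex-distinguishing} if all color sets are different. A finite simple graph has such a coloring exactly when it has no isolated edge and at most one isolated vertex. We call such graphs \emph{admissible}, and we write $\chi'_s(G)$ for the least number of colors required.

If $G$ has $n_d$ vertices of degree $d$, then $\chi'_s(G)$ is at least
\[\pi(G):=\min\left\{k:\binom kd\ge n_d\text{ for all }d\right\}.\]
Burris and Schelp conjectured that every admissible graph satisfies
\begin{equation}\label{eqn:conj}
\chi'_s(G)\le \pi(G)+1.
\end{equation}

Balister, Bollob\'as and Schelp~\cite{BBS} verified \eqref{eqn:conj} for unions of cycles and for unions of paths. Balister, Kostochka, Li and Schelp~\cite{BKLS} verified it for $n$-vertex graphs with $\Delta(G)\ge\sqrt{2n}+4$ and $\delta(G)\ge5$. For arbitrary admissible graphs, Bazgan, Harkat-Benhamdine, Li and Wo\'zniak~\cite{BHLW} showed that $\chi'_s(G)\le n+1$. The best general bound in terms of $\pi(G)$ that we know of is
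\[\chi'_s(G)\le 5.5\,\pi(G)+6.5,\]
due to Gao, Shan, Wang and Zhou~\cite{GSWZ}, who also obtained $\pi(G)+3$ for $d$-regular graphs with $d\ge\log_2n\ge8$. Very recently, Czerwi\'nski~\cite{C} proved an asymptotic version of \eqref{eqn:conj} for regular graphs of fixed degree.

Our starting point is a method from generalized Ramsey theory. Following Joos and Mubayi~\cite{JM}, and using the conflict-free matchings of~\cite{DP,GJKKL}, Bal, Bennett, Heath and Zerbib~\cite{BBHZ} construct asymptotically optimal colorings in two stages. They first pack small colored tiles by means of a matching in an auxiliary hypergraph, whose vertices are the objects counted in the proof of the lower bound. They then color the remaining edges at random from a small set of new colors. They also point out the advantage of expressing a constraint through disjointness in the matching rather than as a conflict. By making the color sets themselves vertices of the auxiliary hypergraph, we show that the Burris--Schelp conjecture holds asymptotically for all graphs.

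\begin{theorem}\label{thm:general}
For every $\eps>0$, all but finitely many admissible graphs $G$ satisfy
\[\pi(G)\le\chi'_s(G)\le(1+\eps)\pi(G).\]
\end{theorem}

When the degrees are bounded, we can go further and turn the matching problem into a sequence of bipartite problems, which can be solved with no loss at all. This gives the exact bound.

\begin{theorem}\label{thm:bounded}
For every fixed $\Delta\ge3$, all but finitely many graphs $G$ with $3\le\delta(G)\le\Delta(G)\le\Delta$ satisfy
\[\chi'_s(G)\le\pi(G)+1.\]
\end{theorem}

Together with the result of~\cite{BBS} on unions of cycles, Theorem~\ref{thm:bounded} shows that for each fixed $d\ge2$ the conjecture is true for all sufficiently large $d$-regular graphs. Each of our two theorems thus strengthens the asymptotic result of~\cite{C}. We do not prove \eqref{eqn:conj} in full, and we discuss the remaining cases in Section~\ref{sec:conclusion}.

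Section~\ref{sec:tools} collects our tools. Theorem~\ref{thm:general} is proved in Section~\ref{sec:general}, and Theorem~\ref{thm:bounded} in Section~\ref{sec:bounded}.

\section{Tools}\label{sec:tools}

A graph with $\pi(G)=k$ has at most $2^k$ vertices, so in both theorems we may assume that $k$ is large. Asymptotic notation refers to $k\to\infty$, with $\eps$ or $\Delta$ fixed. We say that a coloring \emph{separates} a set of vertices if these vertices have pairwise different color sets. A \emph{degree partition} of a graph is a partition of its vertices into classes such that vertices in the same class have the same degree.

\subsection{Lov\'asz Local Lemma}

We need the following standard consequence of the asymmetric Local Lemma (see~\cite{AS}).

\begin{lemma}\label{lem:LLL}
Consider finitely many events, where each event $E$ is determined by $s(E)\ge1$ members of a family of independent random variables. Suppose that for each variable, the sum of $2^{s(E)}\prob(E)$ over the events involving it is at most $1/2$. Then with positive probability no event occurs.
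\end{lemma}

Indeed, if $x(E)=2^{s(E)}\prob(E)$, then the product of $1-x(E')$ over the events $E'$ sharing a variable with $E$ is at least $2^{-s(E)}$.

\subsection{Hypergraph matchings}

We use the bipartite form of the theorem of Delcourt and Postle. Every constraint will be enforced by disjointness, so we state only the case of an empty conflict system. Parallel edges are allowed and are counted with multiplicity.

\begin{theorem}[\cite{DP}]\label{thm:blackbox}
For all $h\ge2$ and $\beta>0$ there exist $\alpha>0$ and $Q_0$ such that the following holds for $Q\ge Q_0$. Let $\HH$ be a hypergraph on the disjoint union $A\cup B$ in which every edge has at most $h$ vertices, exactly one of them in $A$. Suppose that all degrees in $A$ are at least $(1+Q^{-\alpha})Q$, all degrees in $B$ are at most $Q$, and any two vertices lie in at most $Q^{1-\beta}$ common edges. Then $\HH$ has a matching which covers $A$.
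\end{theorem}

\subsection{Balanced colorings}

The next lemma is a version, with several classes, of the Kempe chain argument in~\cite{BHLW,BKLS}.

\begin{lemma}\label{lem:balance}
Let $J$ be a graph with a degree partition and a proper edge-coloring $\phi$ with colors in $[K]$. Then $J$ has a proper edge-coloring with colors in $[K]$ which separates every class separated by $\phi$, and in which each class $X$, of degree $d$ say, contains at most
\[|X|\Big/\binom Kd+2d\]
vertices with any given color set.
\end{lemma}

\begin{proof}
Let $n_X(S)$ be the number of vertices in $X$ with color set $S$. Among the proper colorings which separate the required classes, choose one minimizing $\sum_{X,S}n_X(S)^2$. Fix colors $a,b$. For a set $S$ containing exactly one of them, let $S'$ be the set obtained by exchanging $a$ and $b$. We claim that $n_X(S)-n_X(S')\le2$. This suffices, since some $d$-set is used at most $|X|/\binom Kd$ times in $X$, and any two $d$-sets are related by at most $d$ exchanges.

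For every class and every pair $\{S,S'\}$, match as many vertices of the class with color set $S$ as possible to vertices of the class with color set $S'$. Each vertex which sees exactly one of $a,b$ is an end of a unique maximal path colored with $a$ and $b$.

Suppose that $n_X(S)-n_X(S')\ge3$, and start at an unmatched vertex $v\in X$ with color set $S$. Alternately follow a maximal path and pass to the matched partner of its other end, until an unmatched vertex $w\ne v$ is reached. Exchange $a$ and $b$ on all the paths followed. Matched partners trade color sets, so the counts change only because of $v$ and $w$.

If $w\in X$ also has color set $S$, then $n_X(S)-n_X(S')$ drops by $4$. Otherwise it drops by $2$, and the corresponding difference for $w$, which was positive, also drops by $2$. In both cases the sum of squares decreases. If $w$ lies in a separated class, then its new color set was unused in that class, so the class stays separated. This contradicts minimality.
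\end{proof}

\subsection{Rounding flows}

Our last tool is the integrality theorem for network flows, in the form familiar from Baranyai's theorem~\cite{B}.

\begin{lemma}\label{lem:flow}
For every nonnegative flow in a finite network, there is an integral flow whose value on each arc is the floor or the ceiling of the original value.
\end{lemma}

\section{Graphs of arbitrary degree}\label{sec:general}

This section contains the proof of Theorem~\ref{thm:general}. Put $k=\pi(G)$, so that $\Delta(G)\le k$. We may assume that $G$ has no isolated vertex.

\subsection{Lower bound}

A vertex-distinguishing coloring with $K$ colors uses each subset of $[K]$ at most once as a color set. Hence $n_d\le\binom Kd$ for all $d$, which means $K\ge k$. Since the coloring is proper, it also uses each pair $(v,c)$ of a vertex and a color at most once. These two kinds of objects will be the vertices of our auxiliary hypergraph.

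\subsection{Upper bound}

Fix $\eps\in(0,1)$, and set
\[D=\lceil1000/\eps\rceil,\qquad K=\lceil(1+\eps)k\rceil,\qquad \ell=5k/D.\]
We will use at most $(1+2\eps)k$ colors. Call a vertex \emph{high} if its degree exceeds $D$.

We begin by setting aside a graph $R$ for the second stage. Consider a network in which the source sends $2$ units to each high vertex $v$, and $v$ sends $2/d(v)$ units to a copy $u'$ of each neighbor $u$. Each $u'$ passes what it receives, which is at most $2d(u)/D$, to a node representing the degree $d(u)$, and these nodes lead to the sink. Round this flow by Lemma~\ref{lem:flow}, and put $vu$ in $R$ whenever the arc $vu'$ carries a unit. Writing $r(v)$ for the degree of $v$ in $R$, we have:
\begin{enumerate}
\item[(R1)] Every high vertex has $r(v)\ge2$, and every edge of $R$ contains a high vertex.
\item[(R2)] If $d(v)>D/2$, then $r(v)\le5d(v)/D\le\ell$.
\item[(R3)] If $d\le D/2$, then all vertices of degree $d$ have $r(v)\le1$, and at most $2dn_d/D+1$ of them have $r(v)=1$.
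\end{enumerate}

The outcome of the first stage is recorded in the following theorem.

\begin{theorem}\label{thm:properties}
For large $k$, there is a proper edge-coloring of $G-R$ with colors in $[K]$ such that:
\begin{enumerate}
\item The vertices with $r(v)=0$ are separated.\label{prop:1}
\item For all $d$ and $r\ge1$, at most $(4\ell/r)^r$ vertices with $d(v)=d$ and $r(v)=r$ have any given color set.\label{prop:2}
\end{enumerate}
\end{theorem}

\begin{proof}
Many leaves attached to one vertex would create large codegrees, so we treat them first. Call a vertex \emph{heavy} if it is adjacent to at least $\sqrt k$ leaves. Since $n_1\le k$, there are at most $\sqrt k$ heavy vertices, and they are all high. Give distinct colors to all edges of $G-R$ which join a heavy vertex to a leaf. Let $P$ be the set of colors used. Let $P_v$ be the set used at $v$ if $v$ is heavy, and let $P_v=\emptyset$ otherwise.

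To each other edge $e=vw$ of $G-R$, assign the list $\Lambda(e)=[K]\setminus P$ if $e$ contains a leaf, and $\Lambda(e)=[K]\setminus(P_v\cup P_w)$ otherwise. All lists have size at least $\eps k$. Call $e$ \emph{restricted} if $\Lambda(e)\ne[K]$. There are $O(k^{3/2})$ restricted edges.

Next we define the tiles. Let $U$ be the set of vertices with $r(v)=0$, other than the leaves whose edges were just colored. All vertices of $U$ have degree at most $D$. Take a spanning tree of each component of $G[U]$, and repeatedly delete any edge whose deletion leaves two trees with at least three vertices each. The resulting trees have diameter at most $4$, and hence at most $D^2+1$ vertices. Each such tree, together with all edges joining it to $V(G)\setminus U$, forms a \emph{tile}. In addition, each uncolored edge of $G-R$ with no end in $U$ forms a tile by itself.

The tiles are edge-disjoint, and each has at most $M=D(D^2+1)$ edges. For $u\in U$, the set $E_u$ of tile edges at $u$ is nonempty and lies in one tile. Moreover,
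\begin{equation}\label{eqn:twins}
E_u\ne E_w\quad\text{for distinct }u,w\in U.
\end{equation}
Indeed, if $E_u=E_w$, then both sets equal $\{uw\}$. A tree on two vertices is a whole component of $G[U]$, so $uw$ would be an isolated edge of $G$.

The uncolored edges of $G-R$ outside the tiles form a graph on $U$ of maximum degree at most $D$. Partition $U$ according to $d(u)$, $|E_u|$, and whether $u$ lies in a restricted edge. This is a degree partition of that graph with $O(1)$ classes. Color that graph by Lemma~\ref{lem:balance}, starting from any proper coloring.

It remains to color the tiles. A coloring of a tile is \emph{allowed} if its edges receive distinct colors from their lists, and none of these colors is already present at a vertex of $U$ in the tile. An allowed coloring \emph{uses} the pair $(v,c)$ if $v\notin U$ and an edge of the tile at $v$ receives $c$. It also uses the resulting full color set of each vertex of $U$ in the tile. These sets are distinct by \eqref{eqn:twins}.

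Let $A$ be the set of tiles. Let $B$ consist of all pairs $(v,c)$ with $v\notin U$ and $c\in[K]$, and all nonempty subsets of $[K]$ of size at most $D$. For each allowed coloring of a tile $T$, the hypergraph $\HH$ has an edge consisting of $T$ and the members of $B$ used by the coloring, with multiplicity
\[\left\lceil k^{M+1}\Big/\prod_{e\in T}|\Lambda(e)|\right\rceil.\]
A matching which covers $A$ completes our coloring to a proper coloring of $G-R$ with property~\ref{prop:1}.

We now check the hypotheses of Theorem~\ref{thm:blackbox}. By the \emph{weight} of a family of edges of $\HH$, we mean its size divided by $k^{M+1}$. The edges containing a given tile have weight $1-o(1)$. The edges which give prescribed colors to a subset $E'$ of a tile have weight at most $(1+o(1))\prod_{e\in E'}|\Lambda(e)|^{-1}$.

Consider a pair $(v,c)\in B$. There are at most $k-|P_v|$ tile edges at $v$, and all but at most $2\sqrt k$ of them have list $[K]\setminus P_v$. So the edges containing $(v,c)$ have weight at most
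\[\frac{k-|P_v|}{K-|P_v|}+o(1)\le\frac kK+o(1).\]
Similarly, $U$ contains at most $k-|P|$ leaves, so the edges containing a singleton $\{c\}$ have weight at most $(k-|P|)/(K-|P|)+o(1)\le k/K+o(1)$.

Now consider a set $S\in B$ of size $d\ge2$, and a class $X\subseteq U$ whose vertices have $d(u)=d$ and $|E_u|=j$. By Lemma~\ref{lem:balance}, the number of ways to choose $u\in X$ and color $E_u$ so that $u$ receives the color set $S$ is at most
\begin{equation}\label{eqn:ways}
\binom dj\, j!\left(|X|\Big/\binom K{d-j}+2D\right)=(1+o(1))\frac{d!\,|X|}{K^{d-j}}+O(1).
\end{equation}
The classes meeting restricted edges have size $O(k^{3/2})$, so they contribute weight $o(1)$. For every other class, we multiply \eqref{eqn:ways} by $(1+o(1))K^{-j}$. The total weight at $S$ is therefore at most
\[\frac{d!\,n_d}{K^d}+o(1)\le\left(\frac kK\right)^d+o(1)\le\frac kK+o(1).\]

We turn to codegrees. A tile and a member of $B$ lie together in edges of weight $O(1/k)$. A member of $B$ is always used through a colored set of tile edges, either a single edge or some $E_u$, which we call its \emph{witness}. By the counts above, each member of $B$ has $O(k^j)$ possible witnesses with $j$ edges. It has $O(1)$ possible witnesses within any one tile.

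Suppose that a colored tile uses two given members of $B$, with witnesses on the edge sets $E'$ and $E''$. If $E'\ne E''$, we may assume that $E''\not\subseteq E'$. For each value of $j=|E'|$, there are $O(k^j)$ choices for the two witnesses, and together they prescribe at least $j+1$ colors. This case has weight $O(1/k)$.

If $E'=E''$, then this set is a single edge $vw$, and the two members of $B$ are used at its two ends. By \eqref{eqn:twins}, we may assume that $v\notin U$, so $v$ is determined. If also $w\notin U$, the edge is determined. If $w\in U$, then $E_w=\{vw\}$, so the tree containing $w$ is a single vertex and $w$ is a leaf of $G$. Then $v$ is not heavy, and there are fewer than $\sqrt k$ choices for $w$. Hence every codegree has weight $O(k^{-1/2})$.

Thus Theorem~\ref{thm:blackbox} applies with $Q=k^{M+1}/(1+\eps/2)$ and $\beta=1/(3M+3)$, and we obtain a coloring with property~\ref{prop:1}.

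To obtain property~\ref{prop:2}, apply Lemma~\ref{lem:balance} to this coloring of $G-R$, partitioning the vertices according to $d(v)$ and $r(v)$. Property~\ref{prop:1} is preserved. Let $X$ be a nonempty class with parameters $d$ and $r\ge1$. If $d>D/2$, then (R2) gives
\[\frac{|X|}{\binom K{d-r}}\le\frac{\binom kd}{\binom k{d-r}}\le\left(\frac{2k}d\right)^r\le\left(\frac{2\ell}r\right)^r.\]
If $d\le D/2$, then $r=1$ and (R3) bounds the left side by $2k/D+1\le2\ell$. Finally, the error term $2d$ is also at most $(2\ell/r)^r$. For $r=1$ this holds because $d\le D$ by (R1). For $2\le r\le\ell$ it holds because $(2\ell/r)^r\ge\min\{\ell^2,2^\ell\}\ge2k$.
\end{proof}

In the second stage, we color the edges of $R$ independently and uniformly from a set of $p=\lceil150\ell\rceil$ new colors. Call two vertices \emph{rivals} if they have the same degree, the same value $r\ge1$ of $r(v)$, and the same color set after the first stage.

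There are two types of bad events. For adjacent edges $e,f\in R$, let $A_{e,f}$ be the event that they receive the same color. For rivals $u,v$, let $B_{u,v}$ be the event that they receive the same set of $r$ distinct new colors. This event involves at most $2r$ edges. Its probability is at most $r!/p^r$ if $uv\notin R$. If $uv\in R$, then $r\ge2$ by (R1), and its probability is at most $(r-1)!/p^{r-1}$.

Fix $e\in R$. The events $A_{e,f}$ contribute at most $8\ell/p$ to the sum in Lemma~\ref{lem:LLL}. For an end $u$ of $e$ with $r(u)=r$, property~\ref{prop:2} shows that the events $B_{u,v}$ contribute at most
\[4^r\left[\left(\frac{4\ell}r\right)^r\frac{r!}{p^r}+r\cdot\frac{(r-1)!}{p^{r-1}}\right]\le\left(\frac{16\ell}p\right)^r+4\left(\frac{4r}p\right)^{r-1}\le\frac{32\ell}p,\]
where the second term is omitted if $r=1$. The whole sum is at most $72\ell/p<1/2$, so some coloring of $R$ avoids all bad events.

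The combined coloring of $G$ is proper. Two vertices with the same color set would either both have $r(v)=0$ or be rivals, and we have excluded both possibilities. We used $K+p\le(1+2\eps)k$ colors, and Theorem~\ref{thm:general} follows.

\section{Graphs of bounded degree}\label{sec:bounded}

We now prove Theorem~\ref{thm:bounded}. With $k+1$ colors, it may be that only a fraction $d/(k+1)$ of the $d$-sets can be left unused, which is too little room for Theorem~\ref{thm:blackbox}. Instead, we divide the colors into a bounded number of groups and first decide only the group of each edge. We do this in such a way that choosing the colors within a group becomes a bipartite problem.

\subsection{From groups to colors}

The bipartite problem is solved by Baranyai's argument~\cite{B}.

\begin{lemma}\label{lem:bipartite}
Let $J$ be a bipartite graph with a degree partition in which each class lies on one side, and each class of degree $d$ has at most $\binom md$ vertices. Then $J$ has a proper edge-coloring with $m$ colors which separates every class.
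\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. For each edge $uv$, with $u$ on the first side, send flow $1/m$ from a source through the class of $u$, then $u$, then $v$, then the class of $v$, to a sink. At most one unit passes through each vertex. By Lemma~\ref{lem:flow}, there is a matching which covers $\lfloor|X|d/m\rfloor$ or $\lceil|X|d/m\rceil$ vertices of each class $X$ of degree $d$. Thus at most $\binom{m-1}{d-1}$ vertices of $X$ are covered, and at most $\binom{m-1}d$ are uncovered. Give the matching color $m$, delete it, split each class into its covered and uncovered parts, and apply the induction hypothesis.
\end{proof}

Suppose that there are $L$ disjoint groups of $m$ colors, and that each edge of a graph $H$ has been assigned a group. The \emph{profile} $\lambda(v)$ of a vertex is the multiset of groups on its edges. Write $\lambda_j$ for the multiplicity of group $j$ in a profile $\lambda$. The number of color sets with profile $\lambda$ is
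\[N(\lambda)=\prod_{j=1}^L\binom m{\lambda_j}.\]

\begin{lemma}\label{lem:lift}
Let $H$ have a degree partition and an assignment of groups such that:
\begin{enumerate}
\item Each class contains at most $N(\lambda)$ vertices of each profile $\lambda$.\label{prop:count}
\item There is a function $\sigma(\lambda,j)\in\{+,-\}$ such that $\sigma(\lambda(u),j)\ne\sigma(\lambda(v),j)$ for every edge $uv$ in group $j$.\label{prop:sign}
\end{enumerate}
Then $H$ has a proper edge-coloring with $Lm$ colors which separates every class.
\end{lemma}

\begin{proof}
We color the groups in order. At any moment, a \emph{cell} is a maximal set of vertices with the same class, profile, and current color set. We maintain that before step $j$, a cell with profile $\lambda$ has at most $\prod_{i\ge j}\binom m{\lambda_i}$ vertices. For $j=1$ this is condition~\ref{prop:count}.

At step $j$, split each cell into at most $\prod_{i>j}\binom m{\lambda_i}$ parts of size at most $\binom m{\lambda_j}$. The signs $\sigma(\lambda(v),j)$ give a bipartition of the graph of edges in group $j$, and each part lies on one side. Color this graph by Lemma~\ref{lem:bipartite}, separating every part. A new cell contains at most one vertex from each part of the old cell, so the bound is maintained. After step $L$, every cell is a single vertex.
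\end{proof}

\subsection{Upper bound}

Let $k=\pi(G)$. By adding disjoint copies of $K_{d+1}$, we may assume that $\binom kd-d\le n_d\le\binom kd$ for all $3\le d\le\Delta$.

We first describe the groups. Let $q=10\Delta^6$, and let $I$ be the set of pairs $(\mu,x)$, where $\mu$ is a multiset of at most $\Delta$ elements of $[q]$ and $x\in[q]$. Put $\TT=\mathbb Z_4^I$. The groups are indexed by the pairs $(x,t)\in[q]\times\TT$. We call $x$ the \emph{shade} and $t$ the \emph{tag} of the group, and of each color in it. Thus $L=q|\TT|$ depends only on $\Delta$.

Say that $0,1\in\mathbb Z_4$ have sign $+$ and that $2,3$ have sign $-$. For a profile $\lambda=\{(x_1,t_1),\dots,(x_d,t_d)\}$ with multiset of shades $\mu$, define
\begin{equation}\label{eqn:sigma}
\sigma(\lambda,(x,t))=\text{the sign of }\sum_{i=1}^d t_i(\mu,x).
\end{equation}

Write $k+1=K+\rho$, where $K=Lm$ and $0\le\rho<L$. We divide $K$ colors into the $L$ groups and call the other $\rho$ colors \emph{spare}.

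\paragraph{The spare colors.}
Only $O(k^{d-1})=o(n_d)$ vertices of degree $d$ lie within distance $3$ of a vertex of smaller degree. Choosing greedily among the others, we find a set of vertices, called \emph{sites}, with pairwise distances at least $4$. It contains at least $n_d/(2\Delta^4)$ vertices of each degree $d$, and no site has a neighbor of smaller degree.

Let $\eta=1/(2L)$. For each spare color $z$ and each $d$, repeatedly take a new site of degree $d$ and color one of its edges with $z$, until these edges cover $(1-\eta)\binom K{d-1}+O(1)$ vertices of degree $d$. The edges chosen for other values of $d$ cover only $O(k^{d-2})$ vertices of degree $d$. All the colored edges together form a matching. Let $H$ be obtained from $G$ by deleting this matching.

We give $H$ a degree partition with $O(1)$ classes. The \emph{major} class $X_d$ consists of the vertices of degree $d$ in $G$ which see no spare color. The \emph{minor} class $X_{d,z}$ consists of those which see the spare color $z$. Its vertices have degree $d-1\ge2$ in $H$. We have
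\begin{equation}\label{eqn:minor}
|X_{d,z}|=(1-\eta+o(1))\binom K{d-1}.
\end{equation}
Since $\binom kd=\binom Kd+(\rho-1)\binom K{d-1}+O(k^{d-2})$, $\rho\eta<1/2$ and $d\ge3$, we also have
\begin{equation}\label{eqn:major}
|X_d|=\binom Kd-(1-\rho\eta)\binom K{d-1}+O(k^{d-2})\le\left(1-\frac1k\right)\binom Kd.
\end{equation}

Vertices in different classes differ in their degree in $G$ or in their spare color. So it suffices to assign groups to the edges of $H$ as in Lemma~\ref{lem:lift}. From now on, degrees and neighbors refer to $H$. Every vertex is adjacent to at most one site. A neighbor of a site sees no spare color, and so it has degree at least $3$.

\paragraph{Choosing the shades.}
The \emph{shape} of a set of $d$ colors is the partition of the integer $d$ given by the multiplicities of its shades. It is \emph{trivial} if the shades are distinct. For a class $X$ of degree $d$ and a shape $\kappa$, let $p_\kappa$ be the proportion of $d$-subsets of the $K$ colors which have shape $\kappa$. Assign a shape to each vertex so that $p_\kappa|X|+O(1)$ vertices of $X$ receive $\kappa$, and so that only sites receive nontrivial shapes. This is possible because the nontrivial shapes have total proportion at most $\Delta^2/q=1/(10\Delta^4)$, whereas sites make up a proportion at least $1/(3\Delta^4)$ of each class. Call a vertex \emph{marked} if its shape is nontrivial.

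Divide the edges at each marked vertex into stars centered there, with sizes given by its shape. Regard every other edge as a star by itself, with an arbitrary center. Two of these stars are \emph{close} if they share a vertex or are joined by an edge. Each star is close to at most $(\Delta+1)^3<q$ others, so we can divide the stars into $O(1)$ rounds with no two close stars in one round. Round by round, each star independently takes a uniformly random shade among those not yet taken by a star close to it.

Let $\mu_v$ be the multiset of shades at $v$. It has the shape assigned to $v$. Since the procedure is invariant under permutations of $[q]$, it is uniformly distributed among the multisets of that shape. Moreover,
\begin{equation}\label{eqn:shades}
\mu_v\ne\mu_w\quad\text{for every edge }vw.
\end{equation}
To see this, we may assume that $v$ is unmarked. Either $v$ has no marked neighbor, or it has exactly one and has degree at least $3$. In both cases, some edge $e\ne vw$ at $v$ has no marked end. Then $e$ is a star by itself, is not at $w$, and is close to every star at $w$. So its shade does not occur at $w$.

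\paragraph{Choosing the tags.}
Condition on the shades. For a vertex $v$ and a shade $x$ occurring at $v$, the \emph{block} $(v,x)$ consists of the entries $t_e(\mu_v,x)$ for the edges $e$ at $v$. By \eqref{eqn:shades}, different blocks have no entry in common. The sign of a block is the sign of the sum of its entries. We need the block $(v,x)$ at the center $v$ of each star of shade $x$ to have the opposite sign from the blocks $(w,x)$ at its other vertices $w$. By \eqref{eqn:sigma}, this gives condition~\ref{prop:sign} of Lemma~\ref{lem:lift}.

Call a vertex \emph{special} if it is marked and lies in a major class. We choose the tags in four steps, making independent choices within each step.
\begin{enumerate}
\item[(i)] At each special vertex $u$, give the edges distinct colors with the prescribed shades, uniformly at random, and keep only their tags. This completes the blocks at $u$, and so prescribes the signs on the stars centered at $u$.
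\item[(ii)] For every other star, prescribe a uniformly random sign at the center and the opposite sign at its other vertices.
\item[(iii)] Complete each block at a non-special vertex uniformly at random, subject to its prescribed sign.
\item[(iv)] Choose all remaining entries of all tags uniformly at random.
\end{enumerate}

Each block in step (iii) has at least two entries left to choose. Indeed, it has at least two entries in all, and if one was chosen in step (i), then it has at least three and only one was chosen. This has two consequences. First, any single entry chosen in step (iii) is uniform, whatever sign is prescribed. Second, exactly half of the completions have each sign, so a uniformly random prescribed sign makes the completion uniform.

\begin{lemma}\label{lem:tags}
If $v$ is not special, then the joint distribution of the tags at $v$ is within total variation distance $O(k^{-2})$ of uniform.
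\end{lemma}

\begin{proof}
The tags at $v$ contain one entry from each block of each neighbor, and no entry from the blocks of other vertices different from $v$. So, given steps (i) and (ii) and the blocks of $v$, all the remaining entries of these tags are independent and uniform.

The blocks of $v$ correspond to different stars. If $v$ has no special neighbor, their signs are independent and uniform, and so the tags at $v$ are exactly uniform.

Suppose that $v$ has a special neighbor $u$. Let $x$ be the shade of $e=uv$, and let $s$ be the sign of the block $(u,x)$. The block $(v,x)$ has sign $-s$, and the signs of the other blocks of $v$ come from step (ii). Hence the tags at $v$ depend on step (i) only through the pair $(t_e,s)$, and they would be exactly uniform if this pair were uniform. It is therefore enough to show that $(t_e,s)$ is within $O(k^{-2})$ of uniform.

Give the $d\ge3$ edges at $u$ independent uniform colors with the prescribed shades. Let $F_{ij}$ be the event that the $i$th and $j$th edges receive the same color, and let $F$ be the event that no $F_{ij}$ occurs. Step (i) samples from this distribution conditioned on $F$. Two different events $F_{ij}$ occur together with probability $O(k^{-2})$. So by inclusion--exclusion, for every $y\in\TT\times\{+,-\}$,
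\[\prob\big((t_e,s)=y,\ F\big)=\prob\big((t_e,s)=y\big)-\sum_{i<j}\prob\big((t_e,s)=y,\ F_{ij}\big)+O(k^{-2}).\]

With no conditioning, or conditioned on one event $F_{ij}$ of positive probability, there are at least $d-1\ge2$ independent uniform tags at $u$. One of them is independent of $t_e$ and enters the sum defining $s$ with coefficient $1$ or $2$. If $\xi$ is uniform in $\mathbb Z_4$ and $a$ is fixed, then both $a+\xi$ and $a+2\xi$ have a uniformly random sign. Thus $(t_e,s)$ is uniform in each of these cases. It follows that the right side above is independent of $y$, up to $O(k^{-2})$. Dividing by $\prob(F)=1-O(1/k)$ proves the lemma.
\end{proof}

\paragraph{Counting the profiles.}
It remains to verify condition~\ref{prop:count} of Lemma~\ref{lem:lift}. Compare the profile of a vertex $v$, of degree $d$ and shape $\kappa$, with the profile of a uniformly random $d$-set of colors of shape $\kappa$. If $v$ is special, the two distributions are equal by step (i). If $v$ is unmarked, they differ by $O(k^{-2})$ by Lemma~\ref{lem:tags}. If $v$ is marked and lies in a minor class, they differ by $O(1/k)$, since independent colors with prescribed shades are distinct with probability $1-O(1/k)$.

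Let $X$ be a class of degree $d$ in $H$, let $\lambda$ be a profile of size $d$, and let $Y$ be the number of vertices of $X$ with profile $\lambda$. Note that $N(\lambda)=\Theta(k^d)$. We assigned the shapes in the proportions $p_\kappa$, so
\[\E Y=|X|\left(N(\lambda)\Big/\binom Kd+\theta\right)+O(1),\]
where $\theta=O(k^{-2})$ if $X$ is major and $\theta=O(1/k)$ if $X$ is minor. By \eqref{eqn:major} and \eqref{eqn:minor},
\[N(\lambda)-\E Y=\begin{cases}\Omega(k^{d-1})&\text{if $X$ is major,}\\ \Omega(k^d)&\text{if $X$ is minor.}\end{cases}\]

The profile of a vertex is a function of independent random choices made within a bounded distance of it. Since the degrees are bounded, $Y$ has variance $O(|X|)=O(k^d)$. By Chebyshev's inequality, $\prob(Y>N(\lambda))$ is $O(k^{2-d})$ for a major class, where $d\ge3$, and $O(k^{-d})$ for a minor class. There are $O(1)$ pairs $(X,\lambda)$, so with probability $1-o(1)$ condition~\ref{prop:count} holds for all of them.

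Lemma~\ref{lem:lift} now colors $H$ with $K$ colors. Together with the spare colors, this is a vertex-distinguishing coloring of $G$ with $K+\rho=k+1$ colors, which proves Theorem~\ref{thm:bounded}.

\section{Conclusion}\label{sec:conclusion}

For large graphs, two cases of \eqref{eqn:conj} are not reached by Theorem~\ref{thm:bounded}. The first is that of graphs with vertices of degree one or two. For degree two, both the bias in Lemma~\ref{lem:tags} and the random fluctuations of the profile counts would be of the same order as the available room. There is also a structural obstacle. If two edges of a triangle component lie in the same group, then the ends of the third edge have the same profile, and condition~\ref{prop:sign} of Lemma~\ref{lem:lift} fails.

The second case is that of unbounded degree. Here Theorem~\ref{thm:general} gives an error term $o(\pi(G))$. A natural next step would be to prove that $\chi'_s(G)\le\pi(G)+C$ for an absolute constant $C$.

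\end{document}
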